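\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The log canonical threshold of the big diagonal of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isospectral Hilbert scheme of a smooth complex surface $S$ is the blow-up of $S^n$ along the big diagonal, and its singularities are governed by the log canonical threshold of that diagonal. Scala conjectured a formula for this threshold. We compute it for every $n$. Scala's formula holds exactly when $n$ is not a triangular number, and we find the correction term in the triangular case. It follows that the isospectral Hilbert scheme has rational singularities if and only if $n\le 7$, and is log canonical if and only if $n\le 8$, as Scala also conjectured. The proof uses a reduction to compressed monomial ideals, resembling one that Ramkumar and Sammartano used for nested Hilbert schemes, and combines it with the connectedness principle and an estimate for logarithmic derivations. We also determine the thresholds of the boundary of the Hilbert scheme and of the Vandermonde determinants in two variables.
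\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex surface, let $n\geq 2$, and let $I_n$ be the ideal sheaf of the big diagonal in $S^n$, the reduced locus where two of the points coincide. The blow-up $B_n$ of $I_n$ is the \emph{isospectral Hilbert scheme}. Haiman \cite{H01} proved that it is normal and Gorenstein, and deduced the $n!$ theorem. He later asked whether the Rees algebra of $I_n$ is of $F$-rational type, which would force $B_n$ to have rational singularities; see \cite[Section 1]{H04} and the introduction of \cite{Sc}.

Scala \cite{Sc} approached this question through the log canonical threshold of $I_n$. Let $d_n$ be the least possible sum of the degrees of $n$ distinct monomials in two variables. With $T_k=k(k+1)/2$, we have
\[
d_n=\frac{(k-1)k(k+1)}{3}+hk\qquad\text{for } n=T_k+h,\quad 0\le h\le k.
\]
Scala proved that $\lct(I_n)\le (2n-2)/d_n$, so that $B_n$ is not log canonical for $n\ge 9$. With the help of computer calculations, he showed that $B_n$ is canonical for $n\le5$ and log canonical for $n\le 7$. He then made three conjectures: that his upper bound is an equality; that $B_n$ is canonical exactly for $n\le 7$ and log canonical exactly for $n\le 8$; and that the divisor $\partial\subset\Hilb^n(S)$ of non-reduced subschemes has threshold $(n-1)/d_n$.

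This paper settles all three. The second is true. The first and the third are true precisely when $n$ is not triangular.

\begin{thm}\label{main}
For every smooth complex surface $S$ and every $n\ge2$, the log canonical threshold of the big diagonal in $S^n$ equals
\[
c_n=\begin{cases}
\dfrac{2n-2}{d_n}&\text{if $n$ is not a triangular number},\\[3mm]
\dfrac{1}{d_n}\Big(2n-2-\dfrac{2}{2k-1}\Big)&\text{if } n=T_k.
\end{cases}
\]
At a point of $S^n$ whose largest group of equal coordinates has size $m\ge 2$, the local threshold is $c_m$.
\end{thm}

The first values are
\[
\begin{array}{c|ccccccccc}
n&2&3&4&5&6&7&8&9&10\\\hline
c_n&2&5/3&3/2&4/3&6/5&12/11&1&16/17&31/35
\end{array}
\]

\begin{cor}\label{cormain}
Let $n\ge 2$.
\begin{enumerate}
\item $B_n$ has canonical, equivalently rational, singularities if and only if $n\le7$. It is log canonical if and only if $n\le 8$.
\item For $S=\A^2$, the Rees algebra $\bigoplus_j I_n^j$ has rational singularities if and only if $n\le 7$.
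\item $\lct(\Hilb^n(S),\partial)=c_n/2$.
\end{enumerate}
\end{cor}

The correction term is already visible for $n=3$. Near a curvilinear triple point, $\partial$ is the discriminant of a cubic polynomial, whose threshold is $5/6$.

Our strategy has parallels in the work of Ramkumar and Sammartano \cite{RS} on $\Hilb^{(n,2)}(S)$. They use the Borel-fixed initial ideals produced by general points to reduce a question about all singularities to one compressed monomial configuration. They then study the resulting variety of matrices through a vector bundle on a two-step flag variety. We do not need their theorems, but both steps have analogues here. Among all the generators of $I_n$, we keep only the determinant attached to the compressed Borel-fixed ideal of colength $n$, and one more determinant when $n$ is triangular or small. A bundle on a two-step flag variety then splits a log discrepancy into the weights of a Gr\"obner degeneration and a remainder. The weights account for the number $c_n$.

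Degeneration alone does not control the remainder. To do so, we choose a valuation that computes the threshold and is invariant under permutations of the points. Its symmetry puts the residual points in general position, and lets us bound the determinants by differentiating polynomials that nearly vanish on them.

The same estimate gives a second result.

\begin{thm}\label{vander}
Let $m\ge1$ and $n=\binom{m+2}{2}$. Let $D_m\subset(\PP^2)^n$ be the divisor of the determinant $\det(f_j(P_i))$, where $f_1,\dots,f_n$ is a basis of the forms of degree $m$. Then
\[
\lct\big((\PP^2)^n,D_m\big)=\frac3m\Big(1-\frac2n\Big).
\]
\end{thm}

In the terminology of \cite{Be,ABS}, the microscopic stability threshold of $\PP^2$ is exactly $1-2/n$ at every level. The corresponding value for $\PP^1$ is $1-1/n$; see \cite{Fu,ABS}.

\subsection{Organization}
Section \ref{prelim} collects known results and reduces the problem to $S=\A^2$. Section \ref{sym} produces a symmetric valuation that computes the threshold. In Section \ref{red} we prove the upper bound, and reduce the lower bound to an inequality for compressed ideals. Section \ref{der} contains the main estimate, a recursion that removes one row of a staircase at a time. We solve this recursion for $n\ge 8$ in Section \ref{stair}. Section \ref{proofs} treats $n\le 7$ and completes the proofs. Section \ref{concl} lists some questions.

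\subsection{Notation}
We work over $\C$. We set $X=(\A^2)^n$, with coordinates $P_i=(x_i,y_i)$ and function field $K$. The group $\Sn$ permutes the factors. A \textbf{valuation} always means $v=\ord_E$ for a prime divisor $E$ over $X$. It is \textbf{symmetric} if it is $\Sn$-invariant. Its valuation ring is $\cO$, with uniformizer $t$ and residue field $\kappa$.

A \textbf{monomial space} $V\subset\C[x,y]$ is the span of finitely many monomials. We write $\alpha(V)$ and $\beta(V)$ for the sums of the exponents of $x$ and of $y$ in these monomials. If $\dim V=n$, then $\Delta_V\in\C[X]$ is the determinant of the values of these monomials at $P_1,\dots,P_n$, defined up to sign.

\section{Preliminaries}\label{prelim}

We recall the facts about thresholds and diagonals that we need. General references are \cite{KM,La}.

If a valuation $v=\ord_E$ has a centre on a smooth model $Y$ of $K$, its log discrepancy $A_Y(v)$ is one plus the coefficient of $E$ in the relative canonical divisor. For a non-zero proper ideal $\fa\subset\C[X]$,
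\[
\lct(\fa)=\min_v \frac{A_X(v)}{v(\fa)},
\]
and the minimum is attained on every log resolution.

\begin{thm}\label{known}
Let $n\ge2$.
\begin{enumerate}
\item \cite[Corollary 3.8.3]{H01} For $S=\A^2$, the ideal $I_n$ is generated by the determinants $\Delta_V$, and $I_n^j=\bigcap_{i<l}(x_i-x_l,y_i-y_l)^j$ for all $j$.
\item \cite{H01}, \cite[Section 2.1]{Sc} The variety $B_n$ is normal and Gorenstein, and $K_{B_n/S^n}$ is the exceptional divisor. It is canonical if and only if $\lct(I_n)>1$, and log canonical if and only if $\lct(I_n)\ge1$.
\item \textup{(Song, see \cite[Section 2.4]{Sc})} $\lct(\Hilb^n(S),\partial)=\frac12\lct(I_n)$.
\end{enumerate}
\end{thm}

The following reduction is contained in \cite[Remarks 2.5 and 2.11]{Sc}.

\begin{lemma}\label{plane}
Theorem \ref{main} follows from the equalities $\lct(I_n)=c_n$ for $S=\A^2$.
\end{lemma}

\begin{proof}
Consider a point of $S^n$ whose groups of equal coordinates have sizes $m_1\ge m_2\ge\cdots$. Analytically near this point, $I_n$ is the product of the ideals $I_{m_i}$ of the plane, with $m_i\geq 2$, taken at the origin in disjoint sets of variables. These ideals are homogeneous, so their thresholds are attained at the origin. Hence the local threshold is $\min_i c_{m_i}$. The sizes $(n-1,1)$ show that $c_n\le c_{n-1}$, so this minimum is $c_{m_1}$.
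\end{proof}

From now on $S=\A^2$. For $n=2$ the diagonal is smooth of codimension $2$, and $\lct(I_2)=2=c_2$. We therefore assume $n\ge3$.

\section{Symmetric valuations}\label{sym}

In this section we show that it is enough to test symmetric valuations.

\begin{thm}\label{symmetric}
Let $\fa\subset\C[X]$ be a non-zero, proper, homogeneous and $\Sn$-stable ideal. Then some symmetric valuation computes $\lct(\fa)$.
\end{thm}

This is an equivariant form of tie-breaking and of the Koll\'ar--Shokurov connectedness principle \cite[Theorem 5.48]{KM}. Such statements are familiar in K-stability, see for instance \cite{Zh}. We include a proof.

\begin{proof}
By functorial resolution \cite{Ko}, there is a projective log resolution $\pi:Y\to X$ of $\fa$ which is equivariant for $\Sn\times\C^*$ and is a sequence of blow-ups over the zero set of $\fa$. Write
\[
\fa\cO_Y=\cO_Y\Big(-\sum b_iE_i\Big),\qquad K_{Y/X}=\sum(a_i-1)E_i,\qquad a_i,b_i>0.
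\]
After blowing up the strata of $\sum E_i$ in order of increasing dimension, we may assume that distinct components in the same $\Sn$-orbit are disjoint.

Choose an effective invariant $\mathbb{Q}$-divisor $H=\sum g_iE_i$ with $-H$ ample over $X$. Perturb it so that the ratios $g_i/b_i$ are different on different orbits. For small rational $\varepsilon>0$, the minimum
\[
c=\min_i\frac{a_i-\varepsilon g_i}{b_i}
\]
is positive and is attained on exactly one orbit, and this orbit also minimizes $a_i/b_i$. Let $F$ be the sum of its members. It suffices to show that $F$ is connected.

Put $\Gamma=\sum(cb_i+\varepsilon g_i+1-a_i)E_i$. Its coefficients are at most $1$, with equality exactly along $F$, and only exceptional divisors can have negative coefficients. Thus $\lceil-\Gamma\rceil=G-F$, where $G$ is effective, exceptional, and has no component in common with $F$. The divisor $-K_Y-\Gamma$ is ample over $X$, so Kawamata--Viehweg vanishing gives $H^1(Y,\cO_Y(G-F))=0$. Therefore
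\[
\C[X]=H^0(Y,\cO_Y(G))\longrightarrow H^0(F,\cO_F(G))\supseteq H^0(F,\cO_F)
\]
is surjective. If $F$ were disconnected, some polynomial would restrict to $0$ on one component and to $1$ on another. This is impossible, since each $\pi(E_i)$ is a closed cone and so contains the origin.
\end{proof}

Exchanging $x$ and $y$ preserves $I_n$ and commutes with $\Sn$. So it suffices to consider symmetric valuations with $v(x_2-x_1)\le v(y_2-y_1)$. We call these \textbf{normalized}.

\section{Reduction to compressed ideals}\label{red}

In this section we prove that $\lct(I_n)\le c_n$, and reduce the opposite inequality to a statement about one or two determinants.

List the monomials in the order $1,x,y,x^2,xy,y^2,x^3,\dots$, and let $V_\nu$ be the span of the first $\nu$ of them. The remaining monomials span the \textbf{compressed ideal} of colength $\nu$. It is the initial ideal of $\nu$ general points for this order; compare \cite[Section 4]{RS}. For $k\ge2$, let $V'_k$ be obtained from $V_{T_k}$ by replacing $y^{k-1}$ with $x^k$. A monomial space is \textbf{Borel} if it is stable under $\partial_x$, $\partial_y$ and $x\partial_y$. Equivalently, it is stable under the group $\mathsf B$ of affine transformations that send vertical lines to vertical lines. The spaces $V_\nu$ and $V'_k$ are Borel.

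Define elements of $K$ by
\[
a=x_2-x_1,\qquad \mu=\frac{y_2-y_1}{x_2-x_1},\qquad b=y_3-y_1-\mu(x_3-x_1),
\]
and polynomials in $K[x,y]$ by
\[
u=\frac{x-x_1}{a},\qquad w=\frac{y-y_1-\mu(x-x_1)}{b}.
\]
Put $\xi_i=u(P_i)$ and $\eta_i=w(P_i)$. The first three points $(\xi_i,\eta_i)$ are $(0,0)$, $(1,0)$, $(\xi_3,1)$. Let
\[
M=\Spec\C[\xi_3,\dots,\xi_n,\eta_4,\dots,\eta_n],\qquad X'=\Spec\C[x_1,y_1,a,\mu,b]\times M.
\]
The formulas
\begin{equation}\label{chart}
x_i=x_1+a\xi_i,\qquad y_i=y_1+\mu a\xi_i+b\eta_i
\end{equation}
define a birational morphism $X'\to X$, which is an open immersion where $ab\neq0$.

These coordinates have a geometric meaning. Up to translation, a configuration is a pair of vectors in $\C^n/\C(1,\dots,1)$. The sum of the two tautological bundles on $\mathrm{Flag}(1,2;\C^{n-1})$ maps birationally to the space of such pairs. The variety $M$ is the big cell of the flag variety, and $a,\mu a,b$ are coordinates on the fibres.

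Let $v$ be a valuation with a centre on $X'$. Set
\[
r=v(a),\qquad s=v(b),\qquad A'=A_{X'}(v)-r-s.
\]
Then $A'\geq 0$, since it is the log discrepancy of $v$ for the normal crossing pair $(X',\{ab=0\})$. For a monomial space $V$, let $V_\cO\subset K[x,y]$ be the $\cO$-span of the $u^pw^q$ with $x^py^q\in V$. Consider the map
\[
\ev:V_\cO\longrightarrow\cO^n,\qquad f\longmapsto(f(P_1),\dots,f(P_n)).
\]
If $\dim V\le n$, let $\tau(V)$ be the least valuation of a maximal minor of this map, with $\tau(0)=0$.

\begin{thm}\label{reduction}
A normalized valuation $v$ has a centre on $X'$. It satisfies $c_n\,v(I_n)\le A_X(v)$ in each of the following cases:
\begin{enumerate}
\item $n$ is not triangular and $c_n\tau(V_n)\le A'$;
\item $n=T_k$ and $(c_n-\theta)\tau(V_n)+\theta\,\tau(V'_k)\le A'$, where $\theta=\frac{2}{2k-1}$.
\end{enumerate}
For $n=T_k$ we always have $\theta\le c_n$.
\end{thm}

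\begin{lemma}\label{general}
Let $v$ be normalized. Then $v$ has a centre on $X'$, and $0\le r\le s$. The points $(\bar\xi_i,\bar\eta_i)\in\kappa^2$ have distinct first coordinates, and no three of them are collinear.
\end{lemma}

\begin{proof}
By symmetry, $v(x_i-x_j)=r\geq 0$ and $v(y_i-y_j)\ge r$ for all $i\ne j$. Hence $\mu,\xi_i\in\cO$, the differences $\xi_i-\xi_j$ are units, and $s\ge r$. The determinant of $1,x,y$ at $P_1,P_2,P_3$ is $ab$. By symmetry, the determinant at any three of the points has valuation $r+s$. By \eqref{chart}, all $3\times3$ minors of the matrix with rows $(1,\xi_i,\eta_i)$ are then units. For $i\ge3$, the minor on rows $1,2,i$ is $\eta_i$, so $\eta_i\in\cO$.
\end{proof}

\begin{lemma}\label{formulas}
For every valuation $v$ with a centre on $X'$,
\[
A_X(v)=nr+(n-2)s+A',\qquad v(I_n)=\min_{\dim V=n}\big(\alpha(V)r+\beta(V)s+\tau(V)\big).
\]
If $V$ is Borel of dimension $n$, then $v(\Delta_V)=\alpha(V)r+\beta(V)s+\tau(V)$.
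\end{lemma}

\begin{proof}
The Jacobian of \eqref{chart} is $\pm a^{n-1}b^{n-3}$, which gives the first formula. By Theorem \ref{known}(1), $I_n\cO$ is the ideal of $n\times n$ minors of the evaluation map $\cO[x,y]\to\cO^n$. Since $\cO[x,y]=\cO[au,bw]$, we may compute these minors in the basis $(au)^p(bw)^q$. This gives the second formula. For a Borel space, the passage from the $x^py^q$ to the $(au)^p(bw)^q$ is a unitriangular change of basis, which gives the last one.
\end{proof}

\begin{prop}\label{upper}
We have $\lct(I_n)\le c_n$.
\end{prop}

\begin{proof}
Take the monomial valuation on $X'$ with weights $r,s$ on $a,b$ and weight zero on the other coordinates. It has $A'=0$. For $(r,s)=(1,1)$, Lemma \ref{formulas} gives $A_X(v)=2n-2$ and $v(I_n)\ge d_n$. This is Scala's bound.

If $n=T_k$, take $(r,s)=(k-1,k)$. Monomials of degree less than $k$ have weight at most $k(k-1)$, and all others have weight at least $k(k-1)$. Since $\alpha(V_n)=\beta(V_n)=d_n/2$, we get $v(I_n)\ge(2k-1)d_n/2$. Also $A_X(v)=(2k-1)(n-1)-1$. Hence $A_X(v)/v(I_n)\le c_n$.
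\end{proof}

\begin{lemma}\label{criterion}
Let $v$ be normalized. Suppose there are monomial spaces $W_i$ of dimension $n$ and numbers $\theta_i\ge0$ with sum $c_n$ such that
\[
\sum\theta_i\big(\alpha(W_i)+\beta(W_i)\big)\le2n-2,\qquad\sum\theta_i\beta(W_i)\le n-2,\qquad\sum\theta_i\tau(W_i)\le A'.
\]
Then $c_n\,v(I_n)\le A_X(v)$.
\end{lemma}

\begin{proof}
Write $\alpha r+\beta s=(\alpha+\beta)r+\beta(s-r)$. Since $0\le r\le s$, Lemma \ref{formulas} gives
\[
c_n\,v(I_n)\le(2n-2)r+(n-2)(s-r)+A'=A_X(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Lemmas \ref{general} and \ref{criterion}, it remains to check the conditions on $\alpha$ and $\beta$.

(1) Write $n=T_k+h$ with $1\le h\le k$, and give $V_n$ the weight $c_n$. For this space, $\alpha+\beta=d_n$ and $\alpha-\beta=h(k+1-h)\ge k$. From $d_n\le k(n-1)$ we get $kc_n\ge2$. Thus $c_n(\alpha+\beta)=2n-2$ and $c_n\beta\le c_n(d_n-k)/2\le n-2$.

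(2) We have $c_nd_n=2n-2-\theta$. Since $d_n\le(k-1)(n-1)$, we have $\theta(d_n+1)\le 2n-2$, that is, $\theta\le c_n$. Give $V_n$ the weight $c_n-\theta$ and $V'_k$ the weight $\theta$. Passing from $V_n$ to $V'_k$ raises $\alpha+\beta$ by $1$ and lowers $\beta$ by $k-1$. The two weighted sums are therefore
\[
c_nd_n+\theta=2n-2,\qquad \tfrac12c_nd_n-(k-1)\theta=n-2.\qedhere
\]
\end{proof}

\section{A lattice of derivations}\label{der}

Fix a normalized valuation $v$. For a monomial space $V$, let $H(V)$ be the rank of $\ev:V_\cO\to\cO^n$ modulo $t$. If $V$ is Borel, then so is $\partial_yV$; its staircase is that of $V$ with the first row removed. This section proves the following recursion.

\begin{thm}\label{recursion}
There are integers $0\le h_1\le\dots\le h_n$ with $\sum h_i\le A'$ such that, for every Borel space $V$ of dimension at most $n$,
\[
\tau(V)\le\tau(\partial_yV)+\sum_{H(V)<i\le\dim V}h_i.
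\]
\end{thm}

The proof differentiates a polynomial with respect to the parameters on which its coefficients depend. This device is familiar from the study of Seshadri constants \cite{EKL}.

An injective map of free $\cO$-modules has a Smith normal form with diagonal entries $t^{e_1},t^{e_2},\dots$, where $e_1\le e_2\le\cdots$. We call the $e_i$ its \textbf{exponents}, and use the same word for a submodule of $\cO^n$. If $L_1\subseteq L_2\subseteq\cO^n$ have rank $n$, then the $i$-th exponent of $L_1$ is at least that of $L_2$. Products in $\cO^n$ are taken coordinatewise.

Write $v=\ord_E$, and choose local coordinates $t,z_2,\dots,z_{2n}$ at a general point of $E$. Let $\mathcal T$ be the $\cO$-module of derivations with basis $t\partial_t,\partial_{z_2},\dots,\partial_{z_{2n}}$. Every $\delta\in\mathcal T$ preserves every ideal of $\cO$. With $\mathbf 1=(1,\dots,1)$, $\xi=(\xi_i)$ and $\eta=(\eta_i)$, define
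\[
L=\cO\mathbf 1+\cO\xi+\cO\eta+\{\delta\eta:\delta\in\mathcal T,\ \delta\xi=0\}\subseteq\cO^n.
\]

\begin{lemma}\label{length}
The module $\cO^n/L$ has length at most $A'$.
\end{lemma}

\begin{proof}
Apply the basis of $\mathcal T$ to the $2n$ coordinates of $X'$. The determinant of the resulting matrix is $t$ times the Jacobian, so it has valuation $A_{X'}(v)$. Hence the map $\mathcal T\to\cO^{2n}$ given by
\[
\delta\longmapsto\Big(\delta x_1,\ \delta y_1,\ \frac{\delta a}{a},\ \delta\mu,\ \frac{\delta b}{b},\ \delta\xi_3,\dots,\delta\xi_n,\ \delta\eta_4,\dots,\delta\eta_n\Big)
\]
has a cokernel of length $A'$. If we forget the first five coordinates, the cokernel has length at most $A'$. This last cokernel contains
\[
\cO^{n-3}/\{(\delta\eta_4,\dots,\delta\eta_n):\delta\xi=0\}.
\]
The latter module is $\cO^n/L$. Indeed, the first three coordinates of $\delta\eta$ vanish, while those of $\mathbf 1,\xi,\eta$ form an invertible matrix.
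\end{proof}

Let $h_1\le\dots\le h_n$ be the exponents of $L$. For a Borel space $V$ and an integer $e\ge0$, put
\[
F^e=\{f\in V_\cO:\ev(f)\in t^e\cO^n\}.
\]
We regard $f\in V_\cO$ as a polynomial in $u,w$, and write $f_w=b\,\partial_yf$ for its partial derivative.

\begin{lemma}\label{inclusion}
If $f\in F^e$, then $\ev(f_w)\cdot L\subseteq\ev(V_\cO)+t^e\cO^n$.
\end{lemma}

\begin{proof}
Since $V$ is Borel, $f_w$, $uf_w$ and $wf_w$ lie in $V_\cO$. This deals with the generators $\mathbf 1,\xi,\eta$. Let $\delta\in\mathcal T$ satisfy $\delta\xi=0$, and let $f^\delta\in V_\cO$ be obtained by applying $\delta$ to the coefficients of $f$ in the basis $u^pw^q$. The chain rule gives
\[
\delta(\ev f)=\ev(f^\delta)+\ev(f_w)\cdot\delta\eta,
\]
and the left side lies in $t^e\cO^n$.
\end{proof}

\begin{lemma}\label{independent}
The ideal $\{f_w(P_i):f\in F^e\}$ of $\cO$ does not depend on $i$.
\end{lemma}

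\begin{proof}
Let $\sigma\in\Sn$ act on $K[x,y]$ through $K$, so that $(\sigma f)(P_{\sigma(i)})=\sigma(f(P_i))$. Then $\sigma u$ is a $K$-linear combination of $1,u$, and $\sigma w$ is one of $1,u,w$. Both take values in $\cO$ at $P_1,P_2,P_3$, because $v$ is symmetric. So the coefficients of these combinations lie in $\cO$. As $V$ is Borel, $\sigma$ preserves $V_\cO$, and hence $F^e$. Finally $(\sigma f)_w=(b/\sigma b)\,\sigma(f_w)$, and $b/\sigma b$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
We have $\sum h_i\le A'$ by Lemma \ref{length}. Let $\nu=\dim V$, let $W=\partial_yV$, and let $\rho=\nu-\dim W$. The monomials of $V$ not involving $y$ are $1,x,\dots,x^{\rho-1}$.

Since $V$ is Borel, $V_\cO$ spans $V\otimes K$. The $P_i$ are $n\ge\nu$ generic points, so $\ev$ is injective on $V_\cO$, and likewise on $W_\cO$. Let $e_1\le\dots\le e_\nu$ and $e'_1\le\dots\le e'_{\nu-\rho}$ be the exponents of these two maps. Their sums are $\tau(V)$ and $\tau(W)$, and $e_i=0$ exactly for $i\le H(V)$. So it suffices to prove that every $i$ with $H(V)<i\le\nu$ satisfies
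\begin{equation}\label{step}
i>\rho\qquad\text{and}\qquad e_i\le e'_{i-\rho}+h_i.
\end{equation}

Fix such an $i$ and put $e=e_i>0$. Let $f_1,\dots,f_\nu$ and $g_1,\dots,g_{\nu-\rho}$ be bases of $V_\cO$ and $W_\cO$ adapted to the Smith normal forms. Let $F\subseteq F^e$ be the span of $f_i,\dots,f_\nu$. Modulo $t$, the elements of $F$ vanish at all the points $(\bar\xi_j,\bar\eta_j)$. By Lemma \ref{general}, no non-zero polynomial in $u$ of degree less than $\rho\le n$ does so. Hence $f\mapsto f_w$ embeds $F/tF$ in $W_\cO/tW_\cO$. In particular $\nu-i+1\le\nu-\rho$, that is, $i>\rho$.

The image of this embedding has dimension $\nu-i+1$, so it does not lie in the span of the last $\nu-i$ of the $g_j$. Thus, for some $f\in F$, the derivative $f_w$ has a unit coefficient on some $g_j$ with $j\le i-\rho$. One of the coordinates of $\ev(f_w)$ then has valuation at most $e'_{i-\rho}$. So the ideal of Lemma \ref{independent} is $(t^\omega)$ with $\omega\le e'_{i-\rho}$.

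For each $j$, choose an element of $F^e$ whose derivative has valuation $\omega$ at $P_j$. Let $f$ be a general $\C$-linear combination of these elements. Then all coordinates of $\ev(f_w)$ have valuation exactly $\omega$, and the $i$-th exponent of $\ev(f_w)\cdot L$ is $\omega+h_i$. The $i$-th exponent of $\ev(V_\cO)+t^e\cO^n$ is $e$. By Lemma \ref{inclusion}, $e\le\omega+h_i$. This proves \eqref{step}.
\end{proof}

\section{An estimate for staircases}\label{stair}

We keep the normalized valuation $v$, and solve the recursion for compressed ideals. For $k\ge4$, the \textbf{spaces of level $k$} are $V'_k$ and the $V_\nu$ with $T_k-2\le\nu\le T_{k+1}-3$. Every $V_\nu$ with $\nu\ge8$ has exactly one level.

\begin{thm}\label{level}
If $V$ has level $k$ and dimension $n$, then $\tau(V)\le\frac{k-1}{3}A'$.
\end{thm}

For a non-zero Borel space $V$, let $j(V)$ be the largest $j$ such that $V$ contains all monomials of degree less than $j$. The next lemma is Castelnuovo's classical argument \cite[Chapter III]{ACGH}.

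\begin{lemma}\label{castelnuovo}
We have $H(V)\ge\min(n,2j(V)-1)$. If $n\ge4$, then $H(V_5)\ge4$.
\end{lemma}

\begin{proof}
Take at most $2j-1$ of the points $(\bar\xi_i,\bar\eta_i)$ and single out one. By Lemma \ref{general}, the others lie on a union of at most $j-1$ lines that misses it. So these points impose independent conditions on polynomials of degree less than $j$. For $V_5$, take four points and single out one. Cover the other three by the line through two of them and the vertical line through the third.
\end{proof}

Let $J(V)$ be the set of integers $i$ with $2j(V)\le i\le\dim V$, and let $J(0)=\emptyset$. Theorem \ref{recursion} and Lemma \ref{castelnuovo} give
\begin{equation}\label{iterated}
\tau(V)\le\sum_{q\ge0}\ \sum_{i\in J(\partial_y^qV)}h_i
\end{equation}
whenever $\dim V\le n$. For an integer $N\ge0$, put
\[
S_V(N)=\sum_{q\ge0}\#\{i\in J(\partial_y^qV):i>N\}.
\]
We write $z_+=\max(z,0)$.

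\begin{lemma}\label{tails}
If $V$ has level $k$ and dimension $\nu$, then $S_V(N)\le\frac{k-1}{3}(\nu-N)_+$ for all $N\geq 0$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $W$ be one of $V_1,\dots,V_{12},V'_4$. According as $j(W)$ is $1,2,3$ or $4$, the dimension of $\partial_yW$ is at most $0,2,5$ or $7$. It is thus less than $2j(W)$. Hence, for $k=4$, the sets $J(\partial_y^qV)$ are disjoint subsets of $\{1,\dots,\nu\}$, and the claim follows.

Let $k\ge5$. Put $j=j(V)$ and $\rho=\nu-\dim\partial_yV$. The possibilities are as follows.
\[
\begin{array}{l|c|c|c|l}
V&\partial_yV&j&\rho&2(\nu-2j+1)\\\hline
V_{T_k-2}&V_{T_{k-1}-2}&k-1&k&(k-1)(k-2)\\
V_{T_k-1}&V_{T_{k-1}-1}&k-1&k&(k-1)(k-2)+2\\
V_{T_k}&V_{T_{k-1}}&k&k&(k-1)(k-2)\\
V_{T_k+h},\ 1\le h\le k-2&V_{T_{k-1}+h-1}&k&k+1&(k-1)(k-2)+2h\\
V'_k&V_{T_{k-1}-1}&k-1&k+1&(k-1)(k-2)+4
\end{array}
\]
In every case $\partial_yV$ has level $k-1$, and
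\begin{equation}\label{row}
2(\nu-2j+1)\le(k-2)\rho.
\end{equation}
Put $z=(\nu-N)_+$. By induction,
\[
S_V(N)\le\min(z,\nu-2j+1)+\frac{k-2}{3}(z-\rho)_+.
\]
If $z\le\rho$, the right side is at most $z$, which suffices. If $z>\rho$, we bound the minimum by a weighted average and use \eqref{row}:
\[
S_V(N)\le\frac z3+\frac23(\nu-2j+1)+\frac{k-2}{3}(z-\rho)\le\frac{k-1}{3}z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Set $h_0=0$. Summation by parts in \eqref{iterated} and Lemma \ref{tails} give
\[
\tau(V)\le\sum_{N=0}^{n-1}(h_{N+1}-h_N)S_V(N)\le\frac{k-1}{3}\sum_{N=0}^{n-1}(h_{N+1}-h_N)(n-N)=\frac{k-1}{3}\sum_{i=1}^nh_i.
\]
The last sum is at most $A'$.
\end{proof}

\begin{cor}\label{large}
If $n\ge8$, every normalized valuation satisfies $c_n\,v(I_n)\le A_X(v)$.
\end{cor}

\begin{proof}
Let $k$ be the level of $V_n$. The inequality $d_\nu\ge\frac{k-1}{3}(2\nu-2)$ is an equality for $\nu=T_k-2$. It persists for larger $\nu$, since each further monomial has degree at least $k-1$. Hence $\frac{k-1}{3}c_n\le1$. If $n$ is triangular, then $n=T_k$, and $V'_k$ also has level $k$. The claim now follows from Theorems \ref{level} and \ref{reduction}.
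\end{proof}

\section{Few points, and proof of the main theorem}\label{proofs}

For $n\le7$ we have $c_n>1$, so no single element of $I_n$ can give the threshold. We combine two determinants in each case. The case $n=6$ needs a local calculation.

\begin{lemma}\label{six}
Let $n=6$, and let $D,D'\subset X$ be the divisors of $\Delta_{V_6}$ and $\Delta_{V'_3}$. Let $Z\in D$ be a closed point whose six entries have distinct first coordinates, with no three collinear. Then $(X,D+\frac25D')$ is log canonical near $Z$.
\end{lemma}

\begin{proof}
The entries $Z_1,\dots,Z_6$ lie on a conic $C=\{Q=0\}$, which is smooth. Fix the first five points and vary the sixth. Then $\Delta_{V_6}$ becomes a non-zero multiple of $Q$, so $D$ is smooth at $Z$.

We will find an arc in $D$ through $Z$ along which $\Delta'=\Delta_{V'_3}$ has order at most $2$. Then $\frac25D'|_D$ has multiplicity less than $1$ at $Z$, so $(D,\frac25D'|_D)$ is klt there. The lemma follows by inversion of adjunction \cite[Theorem 5.50]{KM}. Recall that $V'_3$ has basis $1,x,x^2,x^3,y,xy$.

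Suppose first that $y^2$ occurs in $Q$. Then $V_5$ and $V_6$ have the same restriction to $C$, so $Z_1,\dots,Z_5$ impose independent conditions on $V_5\subset V'_3$. Thus $f=\Delta'(Z_1,\dots,Z_5,\,\cdot\,)$ is a non-zero polynomial of degree at most $3$. It has degree at most $1$ in $y$, so it is not divisible by $Q$. It vanishes at $Z_1,\dots,Z_5$. By B\'ezout's theorem, $f|_C$ has order at most $1$ at $Z_6$. Moving $Z_6$ along $C$ gives the required arc.

Otherwise $Q=l(x)y-g(x)$, with $l,g$ coprime, $\deg l\le1$ and $\deg g\le2$. The polynomial $l$ vanishes at none of the six points. So we can keep their first coordinates fixed and move them onto the conics $l(x)y=g(x)+\varepsilon y^2$. This is an arc in $D$ with parameter $\varepsilon$.

If $l$ is constant, we may take $l=1$, and $\deg g=2$. Along the arc,
\[
\Delta'=\pm\varepsilon^2\det(1,x,x^2,x^3,y^2,xy^2).
\]
At $\varepsilon=0$ these six functions form a basis of the polynomials in $x$ of degree at most $5$, so the determinant is non-zero. If $\deg l=1$, then $\Delta'$ is a non-zero constant times
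\[
\varepsilon\det(1,x,x^2,x^3,y,y^2).
\]
At $\varepsilon=0$ we have $y=g/l$. After multiplication by $l^2$, the six functions again form a basis of the polynomials of degree at most $5$, so this determinant is non-zero as well.
\end{proof}

\begin{prop}\label{small}
If $3\le n\le7$, every normalized valuation satisfies $c_n\,v(I_n)\le A_X(v)$.
\end{prop}

\begin{proof}
By Lemma \ref{general}, $\tau(V_1)=\tau(V_2)=\tau(V_3)=\tau(V'_2)=0$. Theorem \ref{recursion} and Lemma \ref{castelnuovo} then give the following bounds, each valid when the space has dimension at most $n$:
\begin{equation}\label{smallbounds}
\tau(V_4)\le h_4,\quad\tau(V_5)\le h_5,\quad\tau(V_6)\le h_6,\quad\tau(V'_3)\le h_5+h_6,\quad\tau(V_7)\le h_6+h_7.
\end{equation}

We also use the following observation. Suppose $H(V_m)=n$. Then one can add a monomial of $V_m$ to $V_{n-1}$ so that the resulting space $W$ has dimension $n$ and $\tau(W)=\tau(V_{n-1})$. Indeed, taking the determinant with the $n-1$ columns of $V_{n-1}$ is $t^{\tau(V_{n-1})}$ times a surjective linear form on $\cO^n$. This form takes a unit value on the column of some monomial of $V_m$.

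\underline{Case $n=3$.} Both terms in Theorem \ref{reduction}(2) vanish.

\underline{Cases $n=4,5,7$.} By Lemma \ref{castelnuovo}, the observation applies with $m=5,6,10$ respectively. In each case $\alpha(W)+\beta(W)=d_n$. Give $V_n$ the weight $\theta_1$ and $W$ the weight $\theta_2$, as in the table. Its last three columns are upper bounds.
\[
\begin{array}{c|cc|c|ccc}
n&\theta_1&\theta_2&\beta(V_n)&\beta(W)&\tau(V_n)&\tau(W)\\\hline
4&1&1/2&1&2&h_4&0\\
5&1&1/3&2&3&h_5&h_4\\
7&10/11&2/11&4&7&h_6+h_7&h_6
\end{array}
\]
We have $\theta_1+\theta_2=c_n$ and $c_nd_n=2n-2$. The weighted sums of $\beta$ are at most $2$, $3$ and $54/11$, hence at most $n-2$. The weighted sums of $\tau$ are at most $\sum h_i\le A'$; for $n=7$ this uses $h_6\le h_7$. So Lemma \ref{criterion} applies.

\underline{Case $n=6$.} By Theorem \ref{reduction}(2), we need
\[
\tfrac45\tau(V_6)+\tfrac25\tau(V'_3)\le A'.
\]
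If $\tau(V_6)=0$, this follows from \eqref{smallbounds}. Otherwise, view $M$ inside $X$ through the points $(\xi_i,\eta_i)$. By Lemma \ref{general}, a general closed point $Z$ of the centre of $v$ on $M$ satisfies the hypotheses of Lemma \ref{six}. The divisors $D,D'$ are $\mathsf B$-stable, and $\mathsf B\times M\to X$ is an open immersion. So $(M,(D+\frac25D')|_M)$ is log canonical near $Z$. Its product with the normal crossing pair $(\A^5,\{ab=0\})$ is then log canonical at the generic point of the centre of $v$ on $X'$. This says that $\tau(V_6)+\frac25\tau(V'_3)\le A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{prelim}, we may take $S=\A^2$ and $n\ge3$. Proposition \ref{upper} gives $\lct(I_n)\le c_n$. By Theorem \ref{symmetric}, a normalized valuation computes $\lct(I_n)$. Corollary \ref{large} and Proposition \ref{small} then give $\lct(I_n)\ge c_n$.
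\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
We have $c_n>1$ for $n\le7$, $c_8=1$, and $c_n\le c_9<1$ for $n\ge9$. For Gorenstein varieties, canonical and rational singularities coincide \cite[Corollary 5.24]{KM}. So (1) and (3) follow from Theorem \ref{known}.

For (2) we use the standard comparison of a Rees algebra with its blow-up; compare \cite{Hy}. Let $R=\bigoplus_jI_n^j$, and let $E$ be the exceptional divisor of $B_n$. An open subset of $\Spec R$ is a $\C^*$-bundle over $B_n$. So if $R$ has rational singularities, then $n\le7$.

Conversely, let $n\le7$. The ring $R$ is normal, since the powers of $I_n$ are integrally closed by Theorem \ref{known}(1). The variety $Y=\Spec_{B_n}\bigoplus_{j\ge0}\cO_{B_n}(-jE)$ is a line bundle over $B_n$, so it has rational singularities. It maps properly and birationally to $\Spec R$. For $j\ge0$, the divisor $-jE-K_{B_n}\sim-(j+1)E$ is ample over $X$. Kawamata--Viehweg vanishing on the canonical variety $B_n$ gives $H^i(Y,\cO_Y)=0$ for $i>0$. Hence $R$ has rational singularities.
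\end{proof}

\begin{proof}[Proof of Theorem \ref{vander}]
Every configuration avoids some line, and $D_m$ is invariant under projective transformations. So we must compute the threshold of $\Delta=\Delta_{V_n}$ on $X$. Here $n=T_{m+1}$ and $\alpha(V_n)=\beta(V_n)=mn/3$. Put $c=3(n-2)/(mn)$. By Lemma \ref{formulas}, every valuation with a centre on $X'$ satisfies
\[
A_X(v)-c\,v(\Delta)=2r+A'-c\,\tau(V_n).
\]
For the divisor $\{b=0\}$ the right side is zero, so $\lct(\Delta)\le c$.

The ideal $(\Delta)$ is stable under $\Sn$ and under the exchange of $x$ and $y$. By Theorem \ref{symmetric}, it remains to show that $c\,\tau(V_n)\le A'$ for normalized $v$. For $m=1$ we have $\tau(V_3)=0$. For $m=2$ we have $c=1$, and \eqref{smallbounds} applies. For $m\ge3$ we have $c<3/m$, and Theorem \ref{level} applies with $k=m+1$.
\end{proof}

\section{Conclusions and open problems}\label{concl}

The threshold of the big diagonal is computed by a Gr\"obner degeneration of general points, with weights $(1,1)$ when $n$ is not triangular and $(k-1,k)$ when $n=T_k$. We close with two directions that our proof does not cover.

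\subsection{Positive characteristic}
Theorem \ref{symmetric} uses resolution and vanishing. Theorem \ref{recursion} uses the fact that $\partial_y$ kills only the polynomials in $x$. Neither proof applies in every characteristic.

\begin{question}
For which pairs $(n,p)$ does the $F$-pure threshold of $I_n$ in characteristic $p$ equal $c_n$? In which characteristics is $B_8$ an $F$-pure variety?
\end{question}

\subsection{Higher dimension}
Theorem \ref{symmetric} holds for points of $\A^d$, and the coordinates of Section \ref{red} have an analogue on a $d$-step flag variety. The recursion of Section \ref{der} does not carry over directly, because a polynomial of low degree in the first $d-1$ variables can vanish on the residual points.

\begin{question}
What is the log canonical threshold of the ideal generated by the alternating polynomials on $(\A^d)^n$, for $d\ge3$?
\end{question}

\end{document}
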